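\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\Lk}{\operatorname{Lk}}

\begin{document}

\title{Negatively curved $2$-complexes and groups\\ with two conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Osin's theorem that every countable group embeds in a $2$-generated group which has no new finite orders of elements and in which elements of equal order are conjugate. The group is a limit of groups acting on negatively curved $2$-complexes. Small cancellation theory over relatively hyperbolic groups is replaced by an inspection of links of vertices.
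\end{abstract}

\section{Introduction}

In 1949, Higman, Neumann and Neumann \cite{HNN} showed that a countable group can be enlarged to a countable group in which elements of equal order are conjugate. Whether the larger group can be made finitely generated remained unknown until the work of Osin \cite{Osin}. Write $\pi(G)$ for the set of finite orders of elements of a group $G$.

\begin{thm}[Osin]\label{main}
Every countable group $G$ is a subgroup of a $2$-generated group $C$ such that $\pi(C)=\pi(G)$ and any two elements of $C$ of the same order, finite or infinite, are conjugate in $C$.
\end{thm}

\begin{cor}
Every countable torsion-free group is a subgroup of a torsion-free $2$-generated group with exactly two conjugacy classes.
\end{cor}

Osin's proof extends Olshanskii's small cancellation theory from hyperbolic to relatively hyperbolic groups. It also relies on separate theorems about maximal elementary subgroups and HNN-extensions of such groups. Hull \cite{Hull} later carried the method over to acylindrically hyperbolic groups, using the machinery of \cite{DGO}.

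The purpose of this paper is to prove Theorem \ref{main}, for groups with arbitrary torsion, without these theories. Apart from basic properties of HNN-extensions, we use only the standard facts about CAT(0) complexes listed in Section \ref{prelim}. We keep Osin's inductive scheme, in which an HNN-extension makes one more element conjugate into a fixed subgroup and a quotient then absorbs the stable letter. The difference is that every intermediate group comes with an action on a negatively curved complex of dimension at most two. Both steps are performed by attaching a cone to a geodesic line, and one lemma on metric graphs shows that negative curvature survives. No van Kampen diagrams, isoperimetric inequalities or quasi-geodesics occur. The orders of elements are read off from point stabilizers. We do not recover Osin's small cancellation theorem for general relatively hyperbolic groups, which has many other uses.

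The geometric ingredients have the following sources. The idea of realizing quotients by attaching cells to negatively curved polyhedra is Gromov's \cite{Gro87,Gro01}; see \cite{Bro2,Mar} for its use in small cancellation theory over free groups and graphs of groups. The closest earlier work is Brown's gluing theorem \cite{Bro}. Brown gains room in the links by moving the curvature towards zero, adds thin triangles (``fins''), and shows that a malnormal family of closed geodesics in a negatively curved $2$-complex can be made transverse. We borrow the first two devices, and Lemma \ref{separate} is a version of his transversality lemma for actions with torsion and infinite vertex stabilizers. Lemma \ref{rotate} is a case of Gromov's theorem on rotation families \cite{Gro01}, proved by his windmill argument (see \cite[Section 5]{DGO}). Both lemmas are proved in full below. Our contribution is to find a class of actions that is closed under the two steps of Osin's scheme and to verify this closure directly.

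\section{Outline of the method}\label{outline}

Here we deduce Theorem \ref{main} from two propositions, whose proofs occupy Sections \ref{cones}--\ref{quot}. The geometric terms are defined in Section \ref{prelim}.

Let $R$ be a countable group with the following property.
\begin{enumerate}
\item[($*$)] Every virtually cyclic group $E$ with $\pi(E)\subseteq\pi(R)$ embeds in $R$.
\end{enumerate}
In particular, we can fix an element $a\in R$ of infinite order. Put $G_0=R*\langle x\rangle$, where $\langle x\rangle$ is infinite cyclic. We consider groups $G$ equipped with a homomorphism $G_0\to G$ that is injective on $R$. Elements and their images are denoted by the same letters, and $H$ always stands for $\langle a,x\rangle$.

\begin{defn}\label{adm}
An action of such a group $G$ on a negatively curved complex $X$ with a base vertex $v$ is \emph{admissible} if the following hold.
\begin{enumerate}
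\item[(A1)] There are finitely many orbits of simplices, and stabilizers of edges are finite.
\item[(A2)] $R$ fixes $v$, and every element of $G$ that fixes a point of $X$ is conjugate to an element of $R$.
\item[(A3)] $xv\ne v$, and the geodesic $\sigma=[v,xv]$ is an edge path. The direction $\xi^+$ of $\sigma$ at $v$ and the direction $\xi^-$ of $x^{-1}\sigma$ at $v$ have trivial stabilizers and lie in different $G$-orbits.
\end{enumerate}
The group $G$ is \emph{admissible} if it has an admissible action.
\end{defn}

For example, $G_0$ is admissible. It acts on the Bass--Serre tree whose vertices are the cosets $gR$ and whose edges join $gR$ to $gxR$, $g\in G_0$.

\begin{prop}\label{conj}
Let $G$ be admissible and let $g\in G$. Then $G$ is a subgroup of an admissible group $G'=\langle G,t\rangle$ in which $g$ is conjugate to an element of $R$.
\end{prop}

\begin{prop}\label{absorb}
Let $G$ be admissible and let $t\in G$. Then $G$ has an admissible quotient in which $t\in H$.
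\end{prop}

These imply the next statement, which is \cite[Theorem 2.6]{Osin}. In that paper it also yields embeddings into $2$-generated verbally complete groups.

\begin{thm}\label{S}
A countable group $R$ satisfying {\rm($*$)} embeds in a $2$-generated group $S$ in which every element is conjugate to an element of $R$.
\end{thm}

\begin{proof}
List the elements of $G_0$ as $g_1,g_2,\ldots$ Suppose that an admissible quotient $G_{i-1}$ of $G_0$ has been constructed. Proposition \ref{conj} gives an admissible group $\langle G_{i-1},t\rangle$ in which $g_i$ is conjugate into $R$. Two applications of Proposition \ref{absorb} give an admissible quotient $G_i$ of this group in which $t,g_i\in H$. Since $t\in H$, the map $G_{i-1}\to G_i$ is onto.

Let $S$ be the direct limit of $G_0\to G_1\to\cdots$. As $R$ embeds in every $G_i$, it embeds in $S$. Each element of $S$ is the image of some $g_i$, so it lies in $\langle a,x\rangle$ and is conjugate into $R$.
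\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Virtually cyclic groups are finitely presented, so there are countably many up to isomorphism. Let $P_0$ be the free product of $G$ and one copy of each virtually cyclic group $E$ with $\pi(E)\subseteq\pi(G)$. As in \cite{HNN}, let $P_{j+1}$ be the HNN-extension of $P_j$ that has, for each pair of elements of equal order, a stable letter conjugating one to the other. Put $R=\bigcup_j P_j$.

An element of finite order in a free product or HNN-extension is conjugate into a factor or the base group \cite[Ch.~IV, Theorems 1.6 and 2.4]{LS}. Hence $\pi(R)=\pi(G)$. Thus $R$ is countable, satisfies ($*$), and its elements of equal order are conjugate. The group $C=S$ given by Theorem \ref{S} has the required properties.
\end{proof}

\section{Preliminaries}\label{prelim}

{\bf Complexes.} Let $M_\kappa$ be the hyperbolic plane rescaled to have curvature $\kappa<0$. By a \emph{complex} we mean a connected metric simplicial complex of dimension at most $2$, with finitely many isometry types of simplices, whose triangles are geodesic triangles in $M_\kappa$ for one value of $\kappa$. It need not be locally finite. Actions are simplicial and isometric; inversions are allowed.

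The \emph{link} $\Lk(u)$ of a vertex $u$ is the metric graph of directions at $u$. It has a vertex for each edge at $u$ and an edge for each triangle at $u$, whose length is the angle of that triangle. A \emph{corner} at $u$ is an unordered pair of distinct vertices of $\Lk(u)$. Its \emph{angle} is their distance in $\Lk(u)$, which may exceed $\pi$ or be infinite. An edge path without backtracking has a corner at each interior vertex.

A complex is \emph{negatively curved} if it is simply connected and every embedded cycle in every link has length at least $2\pi$. We use three standard facts about such a complex $X$.

\begin{enumerate}
\item[(F1)] $X$ is a complete CAT(0) space. The Alexandrov angle between two directions at a vertex is the smaller of $\pi$ and their distance in the link. A concatenation of geodesic segments meeting at vertices is geodesic if and only if, at each junction, the two directions are at distance at least $\pi$ in the link. See \cite[I.7.16, I.7.19, II.1.4, II.5.4, II.5.6]{BH}.

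\item[(F2)] A simplicial isometry of $X$ either fixes a point or acts as a nontrivial translation on some geodesic line. See \cite{Bri} and \cite[II.6.8]{BH}.

\item[(F3)] For every $L$ there is $n$ such that each geodesic segment of length at most $L$ lies in a union of at most $n$ simplices \cite[I.7.28]{BH}. Such unions have finitely many isometry types. Consequently, for each point $y$, only finitely many numbers in $[0,L]$ occur as distances from $y$ to vertices.
\end{enumerate}

The following two modifications of $X$ preserve negative curvature and each of the conditions (A1)--(A3).

\vspace{2mm}
\noindent{\bf Subdivision.} Suppose that (A1) holds. Then stabilizers of triangles are finite, and each edge lies in finitely many triangles. Let $\gamma$ be a geodesic segment joining two vertices, or a geodesic line translated by an element of $G$. By (F3), modulo its stabilizer $\gamma$ consists of finitely many edges and chords of triangles. Hence the translates of $\gamma$ cut each triangle into finitely many convex polygons. Subdivide the edges at the ends of all these chords, and cone each polygon from an equivariantly chosen interior point. In this $G$-invariant subdivision, $\gamma$ is an edge path.

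Barycentric subdivisions are likewise made equivariantly, using the midpoints of edges. Subdividing does not change the metric. The link of a new vertex consists of two points joined by some number, possibly zero, of arcs of length $\pi$.

\vspace{2mm}
\noindent{\bf Flattening.} Keep the lengths of all edges, but replace $\kappa$ by some $\kappa'\in(\kappa,0)$. By the hyperbolic law of cosines, every angle of every triangle strictly increases (see \cite[Section 2]{Bro}). There are finitely many such angles, so distances in links grow by at least a fixed factor greater than $1$. Thus geodesic edge paths remain geodesic, and all their corners now have angle strictly greater than $\pi$.

\vspace{2mm}
We call $\e\in(0,\pi/3]$ \emph{small for $X$} if all angles of all triangles of $X$ are at least $2\e$. This property is preserved by flattening.

\section{Attaching cones}\label{cones}

\begin{lem}\label{link}
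Let $0<\e\le\pi/3$. Let $L$ be a metric graph with edges of length at least $2\e$ and embedded cycles of length at least $2\pi$. Form $L'$ by joining pairs of vertices of $L$ with new arcs, each of one of two types:
\begin{enumerate}
\item[(a)] the arc has length $\pi$, and its ends are at distance at least $\pi$ in $L$;
\item[(b)] the arc has length at least $\pi-\e$, its ends are at distance at least $\pi+\e$ in $L$, and no other new arc has the same pair of ends.
\end{enumerate}
Then embedded cycles in $L'$ have length at least $2\pi$. Moreover, two vertices at distance at least $\pi$ in $L$ remain so in $L'$, unless they are the ends of an arc of type {\rm(b)}.
\end{lem}

\begin{proof}
A cycle with exactly one new arc has length at least $\pi+\pi$ or $(\pi-\e)+(\pi+\e)$. A cycle with exactly two new arcs either consists of these arcs, which are then both of type (a), or contains an edge of $L$ and has length at least $2(\pi-\e)+2\e$. A cycle with three or more new arcs has length at least $3(\pi-\e)\ge2\pi$. For the last assertion, join the two vertices by one more arc of type (a) and apply the first assertion.
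\end{proof}

Let $G$ act admissibly on $X$, let $\e$ be small for $X$, and let $\Lambda$ be a finite set of positive numbers. Choose $\rho$ so large that, for each $s\in\Lambda$, the Euclidean isosceles triangle with legs $\rho$ and base $s$ has base angles greater than $(\pi-\e)/2$. Flatten $X$ to a curvature $\kappa$ so close to $0$ that the same is true of the triangle $T_s\subset M_\kappa$ with these side lengths. Note that these choices depend only on $X$, $\e$ and $\Lambda$.

Now let $\ell$ be a geodesic line that is an edge path, and suppose that its stabilizer $E$ has finitely many orbits of edges in $\ell$. Suppose also that an $E$-invariant set of \emph{marked} vertices cuts $\ell$ into segments, called \emph{sides}, with lengths in $\Lambda$. The corners of $\ell$ at marked vertices are also called marked.

Attach a copy of $T_s$ by its base to each side of length $s$. Glue consecutive copies along their legs, and join the common apex $c$ to all vertices of $\ell$. This is a simplicial cone over $\ell$. Attaching one such cone to each translate of $\ell$, equivariantly, we obtain a complex $Y\supset X$ with an action of $G$.

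\begin{lem}\label{cone}
Assume that each marked corner of $\ell$ has angle at least $\pi+\e$, belongs to no other translate of $\ell$, and belongs to no translate of $\sigma$. Then $Y$ is negatively curved, and the action on $Y$ satisfies {\rm(A1)} and {\rm(A3)}. The vertex $c$ has stabilizer $E$, and its link is a line. Every element of $G$ with a fixed point in $Y$ is conjugate into $R$ or into $E$.
\end{lem}

\begin{proof}
Each cone is contractible and is attached along a line, so $Y$ is simply connected. The statements about $c$ are clear. The link of a vertex $u\in X$ gains one arc for each translate of $\ell$ through $u$. This arc is of type (b) if $u$ is marked on that translate, and of type (a) otherwise. By Lemma \ref{link}, $Y$ is negatively curved and $\sigma$ is still geodesic, which gives (A3).

There are finitely many orbits of new simplices. The stabilizer of a new edge $[c,u]$ permutes the two edges of $\ell$ at $u$, so it is finite. This gives (A1). Finally, an element fixing a point of $Y\setminus X$ fixes the apex of the cone containing that point.
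\end{proof}

\section{Axes and HNN-extensions}\label{axes}

An axis may overlap its translates, so Lemma \ref{cone} does not apply to it directly. We remove the overlaps by cutting across all corners at once. Each round shortens every overlap by one edge.

\begin{lem}\label{separate}
Let $G$ act admissibly on $X$, and let $g\in G$ have no fixed point. Then there is an admissible action of $G$ in which $g$ translates a geodesic edge path $\ell$ that shares no edge with any other translate of $\ell$ or with any translate of $\sigma$.
\end{lem}

\begin{proof}
By (F2) and subdivision, $g$ translates a geodesic line $\ell$ that is an edge path. Let $\mathcal L$ be the family of all translates of $\ell$ and $\sigma$. For $\gamma\in\mathcal L\setminus\{\ell\}$, the intersection $\ell\cap\gamma$ is convex. Let $D$ be the supremum of the numbers of edges in these intersections.

We first show that $D<\infty$. The pairs $(\gamma,e)$, where $e$ is an edge of $\gamma\in\mathcal L$, form finitely many orbits. Since edge stabilizers are finite, each edge lies in finitely many members of $\mathcal L$. Hence, modulo $\langle g\rangle$, only finitely many members share an edge with $\ell$. It remains to exclude the possibility that some $\gamma\ne\ell$ contains a ray $r\subset\ell$. Inverting $g$ if necessary, we may assume $gr\subset r$. Then all $g^{-n}\gamma$, $n\ge0$, contain $r$, so $g^n\gamma=\gamma$ for some $n>0$. Therefore $\gamma$ contains $\bigcup_j g^{-nj}r=\ell$, and $\gamma=\ell$, a contradiction.

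It now suffices to show that $D$ can be decreased whenever it is positive. Let $\mathcal K$ be the set of all corners of members of $\mathcal L$; it consists of finitely many orbits. Flatten $X$, so that these corners have angles greater than $\pi$. Then subdivide barycentrically, writing $m_e$ for the midpoint of an original edge $e$. Choose $\e$ small for the subdivided complex and such that all corners in $\mathcal K$ have angle at least $\pi+\e$.

For each corner in $\mathcal K$, formed by edges $e,f$ at a vertex $u$, attach a triangle with vertices $u,m_e,m_f$ and angle $\pi-\e$ at $u$ along the path $[m_e,u]\cup[u,m_f]$. Only one triangle is attached, however many members of $\mathcal L$ contain the corner. The resulting complex $X'$ collapses onto $X$, and $G$ acts on it satisfying (A1). An element fixing a point of $X'\setminus X$ fixes the corresponding vertex $u$, so (A2) holds as well.

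The link of an original vertex $u$ gains arcs of type (b), so Lemma \ref{link} applies to it. The link of $m_e$ in $X$ consists of two poles, the directions of $e$, joined by arcs of length $\pi$. In $X'$ it gains only pendant edges attached at the poles. Thus $X'$ is negatively curved.

Given $\gamma\in\mathcal L$, let $\gamma'$ be the path that runs through the midpoints of the successive edges of $\gamma$ along the new edges $[m_e,m_f]$. If $\gamma$ is a translate of $\sigma$, we also include in $\gamma'$ the first and last half-edges of $\gamma$. At a midpoint $m_e$, one direction of $\gamma'$ is a pole or the tip of a pendant edge at that pole. The other direction is related in the same way to the opposite pole. Their distance is at least $\pi$, so $\gamma'$ is geodesic.

The map $\gamma\mapsto\gamma'$ is equivariant. Hence $g$ translates $\ell'$. Also $\sigma'$ is the geodesic $[v,xv]$ of $X'$, and it has the same end directions as $\sigma$, so (A3) holds. Finally, each edge common to $\ell'$ and $\gamma'$ comes from a corner common to $\ell$ and $\gamma$. For $\gamma\ne\ell$ there are at most $D-1$ such corners.
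\end{proof}

\begin{proof}[Proof of Proposition \ref{conj}]
If $g$ fixes a point, take $G'=G$ and $t=1$. Otherwise take the action on a complex $X$ and the line $\ell$ provided by Lemma \ref{separate}. Flatten $X$, and choose $\e$ small for $X$ so that all corners of $\ell$ have angle at least $\pi+\e$. Mark every vertex of $\ell$. Lemma \ref{cone} gives a complex $Y$ and a vertex $c$ whose stabilizer is the stabilizer $E$ of $\ell$.

The subgroup $\langle g\rangle$ has finitely many orbits of edges in $\ell$, and edge stabilizers are finite. So $\langle g\rangle$ has finite index in $E$. An element of finite order in $E$ fixes a point of $\ell$, so $\pi(E)\subseteq\pi(R)$ by (A2). By ($*$) there is an embedding $\iota\colon E\to R$. Put
$$
G'=\langle G,t\mid t^{-1}et=\iota(e),\ e\in E\rangle .
$$
Then $G\le G'$, and $E$, which contains $g$, is conjugate into $R$.

To see that $G'$ is admissible, let $Z=G'\times_G Y$. This is a disjoint union of copies $hY$ of $Y$ indexed by the cosets $hG$. For each coset $hE$, join $hc$ to $htv$ by an interval. This is well defined, because $E$ fixes both $c$ and $tv$. Collapsing the copies of $Y$ to points would give the Bass--Serre tree of $G'$, so the resulting space is simply connected.

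Each translate of $c$ lies on exactly one interval, and $c$ is not a translate of $v$ in $Z$. Thus the intervals form disjoint stars centered at the translates of $v$. Collapse each star to its center. We obtain a simply connected complex $X'$, made of copies of $Y$ glued at vertices in a tree-like pattern.

Every link in $X'$ is a disjoint union of links in $Y$. Hence $X'$ is negatively curved and $\sigma$ is geodesic in it. The edges and triangles of $X'$ are those of $Z$, so (A1) and (A3) hold. An element of $G'$ fixing a point of $X'$ fixes a point of $Z$; for a collapsed star, it fixes the center. It is therefore conjugate to an element of $G$ with a fixed point in $Y$. By Lemma \ref{cone} it is conjugate into $R$ or $E$, and hence into $R$. This proves (A2).
\end{proof}

\section{Rotations and quotients}\label{quot}

\begin{lem}\label{rotate}
Let $G$ act on a negatively curved complex $Y$, and let $\mathcal C$ be a $G$-invariant set of vertices. Suppose that, for each $c\in\mathcal C$, every nontrivial element of the stabilizer $G_c$ moves every point of $\Lk(c)$ a distance at least $2\pi$. Then the subgroup $N$ generated by all $G_c$, $c\in\mathcal C$, acts freely on $Y\setminus\mathcal C$.
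\end{lem}

\begin{proof}
After barycentric subdivision, it suffices to show that a vertex $p\notin\mathcal C$ has trivial stabilizer in $N$. By (F3), the distances from $p$ to points of $\mathcal C$ can be listed as $r_1<r_2<\cdots$. Put $r_0=0$. Let $N_k$ be generated by the groups $G_c$ with $c\in\mathcal C$ and $d(p,c)\le r_k$, and let
$$
W_k=\{y\in Y: d(y,N_kp)\le r_k\}.
$$
By (F3), the distance from a point to $N_kp$ is always attained. Since $N=\bigcup_kN_k$, it is enough to prove by induction that \emph{$W_k$ is convex and $p$ has trivial stabilizer in $N_k$}. This is clear for $k=0$.

Assume it for $k$. The set $V=\{y: d(y,N_kp)\le r_{k+1}\}$ is the closed $(r_{k+1}-r_k)$-neighborhood of $W_k$, so it is convex. Let
$$
A=\{c\in\mathcal C: d(c,N_kp)=r_{k+1}\}\subset V.
$$
Both $V$ and $A$ are $N_k$-invariant. The group $N_{k+1}$ is generated by $N_k$ and the groups $G_c$ with $c\in A$, and $W_{k+1}=N_{k+1}V$.

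Fix $c\in A$, and let $\theta$ be the direction from $c$ to its unique nearest point in $W_k$. If $q\in N_kp$ and $d(c,q)=r_{k+1}$, then $[c,q]$ passes through this nearest point and so starts in the direction $\theta$. We claim that the direction from $c$ to any $y\in V\setminus\{c\}$ is within $\pi/2$ of $\theta$. By convexity we may move $y$ along $[c,y]$ as close to $c$ as we wish. Pick $q\in N_kp$ with $d(y,q)\le r_{k+1}$. If $y$ is close enough to $c$, then (F3) forces $d(c,q)=r_{k+1}$. Thus $d(y,q)\le d(c,q)$, and by the CAT(0) inequality the angle at $c$ between $y$ and $q$ is less than $\pi/2$. This proves the claim. As $\theta$ and $s\theta$ are at least $2\pi$ apart for $1\ne s\in G_c$, we conclude that
\begin{equation}\label{turn}
[y,c]\cup[c,z]\ \text{ is geodesic whenever }\ y\in V,\ z\in sV,\ 1\ne s\in G_c .
\end{equation}

Every $n\in N_{k+1}$ can be written as $s_1\cdots s_mu$, where $u\in N_k$, $1\ne s_i\in G_{c_i}$, $c_i\in A$, and $c_i\ne c_{i+1}$. Put $h_0=1$, $h_i=s_1\cdots s_i$ and $b_i=h_{i-1}c_i=h_ic_i$. Then $b_i$ and $b_{i+1}$ are distinct points of $h_iV$. For $y\in V$ and $z\in nV=h_mV$, consider the broken line with successive vertices
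$$
y,\ b_1,\ \ldots,\ b_m,\ z .
$$
Applying (\ref{turn}), translated by $h_{i-1}$, at each $b_i$, we see that it is geodesic. It lies in $N_{k+1}V$, so $W_{k+1}$ is convex. If $m>0$, the geodesic from $p$ to $np$ passes through $b_1\ne p$, so $np\ne p$. If $m=0$, then $n\in N_k$ and the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{absorb}]
Let $G$ act admissibly on $X$. By (A1), the graph $\Lk(v)$ is locally finite and has finitely many edge lengths, so each ball in it contains finitely many vertices. These vertices have finite stabilizers, while $a$ has infinite order. Therefore
\begin{equation}\label{far}
d_{\Lk(v)}(\zeta,a^n\zeta')\to\infty\quad\text{as }n\to\infty
\end{equation}
for any vertices $\zeta,\zeta'$ of $\Lk(v)$.

{\bf Step 1: adjusting $t$.} We are free to replace $t$ by any element of $HtH$. Replacing $t$ by $tx$ if necessary, assume that $tv\ne v$. Subdivide so that $[v,tv]$ is an edge path. By (\ref{far}), for large $m$ the concatenation of
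$$
\sigma,\qquad xa^m[v,tv],\qquad xa^mta^m\sigma
$$
is geodesic. Replace $t$ by $xa^mta^mx$. Now $\tau=[v,tv]$ is an edge path that begins with $\sigma$ and ends with a translate of $\sigma$. The directions of $\tau$ and $t^{-1}\tau$ at $v$ are $\xi^+$ and $\xi^-$, respectively.

{\bf Step 2: the relator.} Choose $\e$ small for $X$, and let $\Lambda$ consist of the lengths of $\sigma$ and $\tau$. Flatten $X$ and choose the triangles $T_s$ as in Section \ref{cones}. Let $\alpha$ be the apex angle of the triangle whose base has the length of $\sigma$, and fix an integer $k\ge2\pi/\alpha$.

Consider the corners $K_n=\{\xi^-,a^n\xi^+\}$ at $v$. If $hK_n=K_{n'}$ for some $h\in G$, then (A3) gives first $h\xi^-=\xi^-$, then $h=1$, and then $n=n'$. So these corners have trivial stabilizers and lie in distinct orbits. By (\ref{far}) we can choose distinct $n_0,\ldots,n_k$ such that each $K_{n_i}$ has angle at least $2\pi$ and is not a translate of a corner of $\tau$, hence not of a corner of $\sigma$. Put
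$$
w=ta^{n_0}\,xa^{n_1}\,xa^{n_2}\cdots xa^{n_k}.
$$
The $k+1$ segments
$$
\tau,\qquad ta^{n_0}\sigma,\qquad ta^{n_0}xa^{n_1}\sigma,\qquad\ldots,\qquad ta^{n_0}xa^{n_1}\cdots xa^{n_{k-1}}\sigma
$$
form a path from $v$ to $wv$. Their $\langle w\rangle$-translates are the sides of a bi-infinite edge path $\ell$. Mark the vertices where consecutive sides meet. The marked corners are translates of $K_{n_0},\ldots,K_{n_k}$, repeated periodically, so $\ell$ is a geodesic line.

Suppose that a marked corner $K$ of $\ell$ belongs to $h\ell$. Then $h^{-1}K$ is a corner of $\ell$. By the choice of the $n_i$ it is marked and equals $w^jK$ for some $j$. Since $K$ has trivial stabilizer, $h\in\langle w\rangle$. Thus the stabilizer of $\ell$ is $\langle w\rangle$, and the hypotheses of Lemma \ref{cone} hold.

Let $Y$ be the complex given by that lemma, and let $\mathcal C=Gc$ be the set of apices. The element $w$ translates the line $\Lk(c)$ by at least $k\alpha\ge2\pi$. By Lemma \ref{rotate}, the normal closure $N$ of $w$ acts freely on $Y\setminus\mathcal C$.

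{\bf Step 3: the quotient.} Put $\overline G=G/N$ and $\overline Y=Y/N$, having first subdivided $Y$ barycentrically twice so that $\overline Y$ is simplicial. The relation $w=1$ shows that $t\in H$ in $\overline G$. As $R$ fixes $v\notin\mathcal C$, it embeds in $\overline G$.

The projection $Y\to\overline Y$ induces an isometry on the link of each vertex outside $\mathcal C$. The link of the image of an apex is a circle of length at least $2\pi$. Since $Y$ is simply connected, projecting a path from $v$ to $nv$ defines an epimorphism $N\to\pi_1(\overline Y)$. It kills every element with a fixed point, and such elements generate $N$. Hence $\overline Y$ is simply connected, and so it is negatively curved.

The stabilizer in $\overline G$ of a point, edge or direction of $\overline Y$ is the image of the stabilizer in $G$ of a lift. Also, $\overline G$-orbits in $\overline Y$ correspond to $G$-orbits in $Y$. Therefore (A1) follows from Lemma \ref{cone}, and so does (A2), because $\langle w\rangle$ has trivial image. Finally, $\sigma$ avoids $\mathcal C$, so its image is geodesic by (F1), and (A3) follows. Thus $\overline G$ is admissible.
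\end{proof}

\end{document}
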